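\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\Info}{\mathcal{I}_i}
\newcommand{\Act}{\mathcal{A}}
\newcommand{\Experts}{\mathcal{E}}
\newcommand{\nin}{n_{\mathrm{IN}}}
\newcommand{\rcf}{\rho^{\mathrm{CF}}}
\newcommand{\Single}{\Phi_{\preceq\odot}}

\title{A Short Proof of Hindsight Rationality for\\ Extensive-Form Regret Minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Extensive-form regret minimization (EFR) is a learning algorithm that competes, at every information set, with any chosen set of behavioral deviations.
Its original analysis by Morrill et al.\ tracks a deviation's memory with a dedicated value function and an induction over information sets and memory states.
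We prove the same theorem without either.
Once a pure recommendation is sampled, a deviation is just a second pure strategy.
Overwriting one strategy with the other, and then averaging, expresses cumulative full regret exactly as a sum of numbers that EFR already stores.
The Cauchy--Schwarz inequality bounds this sum.
The proof is self-contained, and it lowers the factor $2^{\nin}$ in the regret bound to $2^{\nin/2}$, where $\nin$ counts internal transformations along a line of play.
\end{abstract}

\section{Introduction}

Our goal is a simple explanation of why \emph{extensive-form regret minimization} (\emph{EFR}) works.
In the hindsight rationality framework \citep{hsr}, a learner is judged against transformations of its own play, called deviations.
\emph{Counterfactual regret minimization} (\emph{CFR}) \citep{cfr} competes with the constant transformations by running a local learner at each information set, and \citet{celli} extend this approach to causal deviations.
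\citet{efr} unify these algorithms as EFR, which accepts any set of \emph{behavioral deviations}.
Their main result, Theorem~2, bounds EFR's full regret at every information set.\footnote{All references to this paper use the statements and numbering of its corrected arXiv version.}

A behavioral deviation remembers earlier recommendations, and most of the original proof is spent carrying that memory through the game tree.
Later treatments of such deviations include the thesis of \citet{thesis}, the independent procedure of \citet{zhang}, and the $K$-EFR algorithm of \citet{song}.
The last of these has a better dependence on the number of information sets, but it uses different local learners and a particular deviation family, so its guarantee does not contain EFR's.

We avoid carrying memory through the tree by decomposing regret \emph{before} averaging over recommendations.
For a fixed recommendation there are only two pure strategies to compare, and the comparison telescopes.
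Memory enters afterward, one information set at a time, through the independence of the recommendations before, at, and after that information set.
This proves the whole theorem, for the same algorithm, with a smaller constant.

The tools are classical.
The telescoping step is the performance difference argument of \citet{kakade} and the idea behind CFR's regret decomposition.
\citet[Lemma~E.1]{bai} give a layer-by-layer version, and \citet[Lemma~2]{efr} give a one-step version, which they use for a different theorem.
The local analysis is the quadratic potential argument of \citet{blackwell}, \citet{hart}, and \citet{greenwald}, which \citet[Theorem~3]{efr} adapt to time selection.
That an internal transformation splits a memory state in two is also observed in their Appendix~E.3.
Our contribution is the order of the argument, which makes the recursive machinery unnecessary, and the sharper bound that results.
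We prove every step, including the classical ones.

\section{Background}

\subsection{The Extensive-Form View}

\textbf{Information sets.}
Fix a finite extensive-form game with perfect recall, and a player $i$ whose utility $u_i(z)$ lies in $[-U,U]$ at every terminal history $z$.
The player's information sets $\Info$ form a forest under the predecessor relation $\prec$, and $\Act(I)$ is the set of actions at $I$.
Whenever $I\prec J$, exactly one action at $I$ leads toward $J$.

\textbf{Strategies and deviations.}
A \emph{pure strategy} $s$ for player $i$ chooses an action $s(I)$ at every $I\in\Info$.
It \emph{plays to} $J$, written $s\to J$, if it chooses the action leading toward $J$ at every $I\prec J$.
A \emph{behavioral strategy} $\pi_i$ chooses a distribution $\pi_i(I)$ at every $I$.
Sampling a \emph{recommendation} $s\sim\pi_i$ means drawing the actions $s(I)\sim\pi_i(I)$ independently.
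A \emph{deviation} $\phi$ maps pure strategies to pure strategies, and $\phi\pi_i$ is the distribution of $\phi s$.
On round $t$, the learner plays $\pi_i^t$ while chance and the other players play an arbitrary $\pi_{-i}^t$.

\subsection{Counterfactual Regret}

Let $P(h;\pi_{-i})$ be the probability that everyone but $i$ plays to history $h$, and let $P(h,z;\pi)$ be the probability that the profile $\pi$ continues from $h$ to $z$.
The \emph{counterfactual values} at $I$ are
\[
  v_I(a;\pi)=\sum_{h\in I}\sum_z P(h;\pi_{-i})\,P(ha,z;\pi)\,u_i(z),
  \qquad
  v_I(\pi)=\E_{a\sim\pi_i(I)}\,v_I(a;\pi).
\]
We have $|v_I(a;\pi)|\le U$, because $\sum_{h\in I}P(h;\pi_{-i})$ is the probability of visiting $I$ when $i$ plays to it.
When $\pi_{-i}$ is fixed, we abbreviate the profile $(s,\pi_{-i})$ to $s$.
By its definition, $v_I(a;s)$ depends only on the actions of $s$ strictly after $I$, and its mean under $s\sim\pi_i$ is $v_I(a;\pi)$.

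An \emph{action transformation} is a map $\psi:\Act(I)\to\Act(I)$.
Writing $\sigma=\pi_i(I)$, and $\psi\sigma$ for the distribution of $\psi(a)$ when $a\sim\sigma$, its \emph{counterfactual regret} is
\begin{equation}\label{eq:cf}
  \rcf_I(\psi;\pi)
  =\E_{a\sim\sigma}\bigl[v_I(\psi(a);\pi)-v_I(a;\pi)\bigr]
  =\langle \psi\sigma-\sigma,\;v_I(\cdot;\pi)\rangle .
\end{equation}

\section{Behavioral Deviations}

The definitions in this section and the next, and the algorithm in Section~\ref{sec:efr}, are those of \citet{efr}.
Three types of action transformation are allowed: the \emph{identity}; \emph{external} transformations, which are constant; and \emph{internal} transformations, which replace one \emph{trigger} action and fix all others.

A \emph{behavioral deviation} $\phi$ assigns a transformation $\phi_{I,g}$ of one of these types to each information set $I$ and \emph{memory state} $g$, a string of actions and $*$'s.
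Given a recommendation $s$, the memory $g_I(s)$ is empty if $I$ has no predecessor.
If $g_I(s)=g$, then the deviation plays
\[
  [\phi s](I)=\phi_{I,g}(s(I)).
\]
The memory at each child of $I$ is then $g$ followed by $*$ if $\phi_{I,g}$ is external, and $g$ followed by $s(I)$ otherwise.

\section{Observable Sequential Rationality}

The \emph{full regret} of a deviation $\phi$ at $I$ compares $\phi\pi_i$ with $\phi_{\prec I}\pi_i$, where $\phi_{\prec I}s$ agrees with $\phi s$ at the predecessors of $I$ and with $s$ elsewhere.
Each is scored by its reach-probability-weighted counterfactual value, that is, its expected payoff from the terminal histories that pass through $I$.
A pure strategy $s$ scores $\ind{s\to I}\,v_I(s)$, so the full regret is
\begin{equation}\label{eq:full}
  \rho_I(\phi;\pi)=\E_{s\sim\pi_i}\Bigl[\ind{\phi s\to I}\bigl(v_I(\phi s)-v_I(s)\bigr)\Bigr].
\end{equation}
A learner is \emph{observably sequentially} (\emph{OS}) \emph{hindsight rational} for a deviation set $\Phi$ if
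$\limsup_{T\to\infty}\frac1T\sum_{t=1}^T\rho_I(\phi;\pi^t)\le0$
for all $\phi\in\Phi$ and $I\in\Info$.

For a target $K\in\Info$, the \emph{single-target deviation} $\phi_{\preceq K}$ returns $[\phi s](J)$ at each $J\preceq K$ and $s(J)$ at every other $J$.
We write $\Single=\{\phi_{\preceq K}:\phi\in\Phi,\ K\in\Info\}$.

\section{Extensive-Form Regret Minimization}\label{sec:efr}

\subsection{Memory Probabilities}

For a behavioral deviation $\phi$, let
\[
  w_\phi(I,g;s)=\ind{\phi s\to I\text{ and }g_I(s)=g},
\]
which depends only on the actions of $s$ strictly before $I$.
Its mean under $s\sim\pi_i$ is the \emph{memory probability} $w_\phi(I,g;\pi_i)$.
The state $g$ is \emph{realizable} by $\phi$ at $I$ if the indicator is not identically zero.
In that case, the indicator tests whether $s$ agrees with the actions recorded in $g$, and the memory probability is the product of their probabilities.

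Each realizable $g$ yields an \emph{expert}, the pair $(\psi,w)=(\phi_{I,g},\,w_\phi(I,g;\cdot))$.
For fixed $\phi$ and $I$, different memory states yield different experts, since their indicators have disjoint supports.
Let $\Experts_I(\phi)$ be the set of these experts for which $\psi$ is not the identity.

\subsection{EFR}

Given a set $\Phi$ of behavioral deviations, EFR collects all the experts that members of $\Phi$ yield at $I$ into one set $\Experts_I$.
Let $\Phi_I$ be the set of transformations that occur in $\Experts_I$, and let $W_I(\psi)=\{w:(\psi,w)\in\Experts_I\}$.
EFR treats each $t\mapsto w(\pi_i^t)$ as a \emph{time selection function} \citep{blum} and stores the vector $R_I^T\in\mathbb{R}^{\Experts_I}$ defined by
\[
  R_I^T=\sum_{t=1}^T r_I^t,
  \qquad
  r_I^t(\psi,w)=w(\pi_i^t)\,\rcf_I(\psi;\pi^t).
\]
With \emph{exact regret matching}, it chooses $\sigma=\pi_i^t(I)$ to satisfy
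\begin{equation}\label{eq:rm}
  \sum_{(\psi,w)\in\Experts_I} w(\pi_i^t)\,\bigl(R_I^{t-1}(\psi,w)\bigr)^+\,(\psi\sigma-\sigma)=0,
\end{equation}
where $x^+=\max\{x,0\}$.
This is the fixed point condition in Algorithm~1 of \citet{efr} with its denominator cleared.
If all coefficients vanish, then any $\sigma$ is a solution; otherwise, \eqref{eq:rm} asks for a stationary distribution of a finite Markov chain.
The coefficients involve $\pi_i^t$ only before $I$, so EFR can solve these equations from the roots down.

The analysis rests on the identity
\begin{equation}\label{eq:sum}
  \sum_{t=1}^T\rho_I(\phi;\pi^t)=\sum_{J\succeq I}\;\sum_{e\in\Experts_J(\phi)}R_J^T(e),
\end{equation}
which says that cumulative full regret is a sum of entries in EFR's table.
Regret matching keeps the Euclidean norm of each $(R_J^T)^+$ small, so it remains only to count the terms of each inner sum.
The result is the following theorem.

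\begin{theorem}\label{thm:efr}
Let player $i$ run EFR with exact regret matching on a set $\Phi$ of behavioral deviations.
Suppose that, on any line of play, each $\phi\in\Phi$ applies at most $\nin$ non-identity internal transformations before a further non-identity transformation.
Set
\[
  D=\max_{I\in\Info,\ \psi\in\Phi_I}|W_I(\psi)|\,\omega(\Phi_I),
  \qquad
  \omega(\Phi_I)=\max_{a\in\Act(I)}\sum_{\psi\in\Phi_I}\ind{\psi(a)\ne a}.
\]
Then, for every $\phi\in\Phi\cup\Single$, every $I\in\Info$, and every $T$,
\[
  \sum_{t=1}^T\rho_I(\phi;\pi^t)\le 2^{\nin/2+1}\,U\,|\Info|\sqrt{DT}.
\]
In particular, EFR is OS hindsight rational for $\Phi\cup\Single$.
\end{theorem}

Appendix~\ref{app:proof} contains the complete proof.

\subsection{Discussion}

Theorem~2 of \citet{efr} is this statement with $2^{\nin+1}$ in place of $2^{\nin/2+1}$.
Its proof defines a counterfactual value indexed by memory states and derives a recursion for its weighted form.
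It then decomposes regret across successive information sets and memory states (Lemmas~3 and~4), turns the decomposition into an inequality through two case analyses (Corollaries~3--5), and iterates that inequality from the leaves to the roots.
Here, one telescoping sum and one count replace all of these steps.

Because \eqref{eq:sum} is an equality, no slack accumulates along the tree.
Bounding its entries one at a time gives exactly the original constant.
Bounding them together with Cauchy--Schwarz gives the square root.
The proof also shows that $|\Info|$ can be replaced by the number of $J\succeq I$ at which $\Experts_J(\phi)$ is nonempty.
For a single-target deviation, all such $J$ lie on one path.

\section{Conclusions}

EFR's guarantee follows from three elementary facts: a deviation's regret is a sum of stored regrets, the sum has at most $2^{\nin}$ terms per information set, and regret matching controls the Euclidean norm of their positive parts.
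Only the last fact involves the learning rule, so the first two can be reused with other local learners.

\appendix

\section{The EFR Regret Bound}\label{app:proof}

\subsection{Regret}

\begin{lemma}\label{lem:sum}
Equation~\eqref{eq:sum} holds for every $\phi\in\Phi\cup\Single$ and $I\in\Info$.
\end{lemma}

\begin{proof}
For $\phi\in\Phi$, the deviation $\phi_{\preceq K}$ is itself behavioral: it keeps the transformations of $\phi$ at each $J\preceq K$ and uses the identity elsewhere.
Hence
\begin{equation}\label{eq:single}
  \Experts_J(\phi_{\preceq K})=\Experts_J(\phi)\ \text{ if }J\preceq K,
  \qquad
  \Experts_J(\phi_{\preceq K})=\emptyset\ \text{ otherwise},
\end{equation}
so every expert in \eqref{eq:sum} belongs to EFR's table.

Fix a profile $\pi$.
We claim that any two pure strategies $s$ and $s'$ satisfy
\begin{equation}\label{eq:overwrite}
  \ind{s'\to I}\bigl(v_I(s')-v_I(s)\bigr)
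  =\sum_{J\succeq I}\ind{s'\to J}\bigl(v_J(s'(J);s)-v_J(s(J);s)\bigr).
\end{equation}
Both sides vanish unless $s'\to I$, so assume that $s'\to I$.
Overwrite $s(J)$ with $s'(J)$ for each $J\succeq I$, one at a time and predecessors first.
This takes the value at $I$ from $v_I(s)$ to $v_I(s')$.
When $J$'s turn comes, the current strategy agrees with $s'$ on the way from $I$ to $J$, and with $s$ from $J$ onward.
The step affects only the terminal histories through $J$, whose contribution to the value at $I$ changes from $\ind{s'\to J}\,v_J(s(J);s)$ to $\ind{s'\to J}\,v_J(s'(J);s)$.
Adding these changes gives \eqref{eq:overwrite}.

Now take $s\sim\pi_i$ and $s'=\phi s$, for any $\phi\in\Phi\cup\Single$.
By \eqref{eq:full}, the left side of \eqref{eq:overwrite} has mean $\rho_I(\phi;\pi)$.
Split the term for $J$ according to the memory state at $J$.
Identity transformations contribute zero, so this term equals
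\[
  \sum_{(\psi,w)\in\Experts_J(\phi)} w(s)\,\bigl(v_J(\psi(s(J));s)-v_J(s(J);s)\bigr).
\]
The quantities $w(s)$, $s(J)$, and $v_J(\cdot;s)$ are independent, because they depend on the recommendations before, at, and after $J$, respectively.
Each summand therefore has mean $w(\pi_i)\,\rcf_J(\psi;\pi)$.
Set $\pi=\pi^t$ and sum over $t$.
\end{proof}

\subsection{Memory States}

\begin{lemma}\label{lem:count}
$|\Experts_J(\phi)|\le2^{\nin}$ for every $\phi\in\Phi\cup\Single$ and $J\in\Info$.
\end{lemma}

\begin{proof}
By \eqref{eq:single}, we may assume that $\phi\in\Phi$.
Take a realizable memory state at $J$ to which $\phi$ assigns a non-identity transformation, and read it from left to right.
At each predecessor of $J$, the characters read so far determine the transformation, and it must output the action $a$ that leads toward $J$.
The next character is therefore $*$ if the transformation is external, $a$ if it is the identity, and either $a$ or the trigger otherwise.
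The last case occurs at most $\nin$ times, so $\nin$ bits, used in order, suffice to specify the memory state.
\end{proof}

\subsection{Regret Matching for Time Selection}

\begin{lemma}\label{lem:norm}
$\|(R_J^T)^+\|_2\le2U\sqrt{DT}$ for every $J\in\Info$.
\end{lemma}

\begin{proof}
Take the inner product of \eqref{eq:rm} at $J$ with $v_J(\cdot;\pi^t)$.
By \eqref{eq:cf}, the result is $\langle(R_J^{t-1})^+,r_J^t\rangle=0$.
Since $(x+y)^+\le|x^++y|$ for all real $x$ and $y$,
\[
  \|(R_J^t)^+\|_2^2
  \le\|(R_J^{t-1})^++r_J^t\|_2^2
  =\|(R_J^{t-1})^+\|_2^2+\|r_J^t\|_2^2 .
\]
Memory probabilities lie in $[0,1]$ and counterfactual values lie in $[-U,U]$, so Jensen's inequality in \eqref{eq:cf} gives
\[
  \|r_J^t\|_2^2
  \le\E_{a\sim\pi_i^t(J)}\sum_{\psi\in\Phi_J}|W_J(\psi)|\,(2U)^2\,\ind{\psi(a)\ne a}
  \le4U^2D.
\]
Sum over $t$, starting from $R_J^0=0$.
\end{proof}

\subsection{Hindsight Rationality}

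\begin{proof}[Proof of Theorem~\ref{thm:efr}]
By Lemma~\ref{lem:sum}, the Cauchy--Schwarz inequality, and Lemmas~\ref{lem:count} and~\ref{lem:norm},
\[
  \sum_{t=1}^T\rho_I(\phi;\pi^t)
  \le\sum_{J\succeq I}\sqrt{|\Experts_J(\phi)|}\;\|(R_J^T)^+\|_2
  \le|\Info|\cdot2^{\nin/2}\cdot2U\sqrt{DT}.
\]
Dividing by $T$ and letting $T\to\infty$ gives OS hindsight rationality.
\end{proof}

\section{Additional Consequences}

\textbf{Regret at a memory state.}
\citet{efr} also bound the full regret at $I$ and a single memory state $g$, which is \eqref{eq:full} with $w_\phi(I,g;s)$ in place of the indicator.
To cover it, multiply \eqref{eq:overwrite} by $\ind{g_I(s)=g}$ before averaging.
This deletes from \eqref{eq:sum} the experts whose memory state does not begin with $g$, so the bound of Theorem~\ref{thm:efr} still holds.

\textbf{Single-target deviations.}
Equation~\eqref{eq:overwrite} holds with $s'=\phi s$ for any deviation $\phi$, behavioral or not.
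Averaging it gives
\[
  \rho_I(\phi;\pi)=\sum_{J\succeq I}\rho_J(\phi_{\preceq J};\pi).
\]
For $\phi_{\preceq K}$, the same sum is restricted to $J\preceq K$.
Thus, if $f(T)\ge0$ bounds the cumulative full regret of $\phi_{\preceq J}$ at $J$ for every $J$, then $|\Info|f(T)$ bounds that of $\phi$ and of every $\phi_{\preceq K}$ at every information set.
This recovers Theorem~1 of \citet{efr} as well.

\end{document}
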